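\documentclass[aps,pre]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\pf}{\noindent{\it Proof.}\ }
\newcommand{\epf}{\hfill$\square$\medskip}
\newcommand{\im}{\operatorname{im}}

\begin{document}

\title{Kinetics-Independent Force Thresholds for Complex Dynamics in Chemical Reaction Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The topology of an open chemical reaction network (CRN) identifies the thermodynamic forces that keep it out of equilibrium.
I show that it also sets a minimal size that these forces must reach before complex dynamics can appear, whatever the rate constants and the amounts of material.
In every reversible mass-action CRN, multistability and Hopf and Turing instabilities are impossible below an explicit threshold.
Below a second explicit threshold, every trajectory relaxes to a steady state.
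The first threshold decays at most exponentially with the number of species and the second doubly exponentially, and neither type of decay can be avoided.
In particular, oscillations can be sustained by forces far too weak to destabilize any steady state.
\end{abstract}
\maketitle

The most useful statements of thermodynamics hold whatever the kinetics.
For instance, no choice of catalysts can make a closed vessel oscillate forever.
For open chemical reaction networks (CRNs), the central message of Ref.~\cite{Esposito2020}, which builds on Refs.~\cite{Polettini2014,Rao2016,Rao2018}, is that topology determines the thermodynamic potential and the forces exerted by the chemostats.
When these forces vanish, the CRN relaxes to equilibrium.
Multistability, oscillations and chaos therefore need a nonzero force, but the theory does not say how large it must be.

The classical answer is that equilibrium continues into a stable thermodynamic branch \cite{Nicolis1977}.
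This continuity argument gives no length for the branch, and leaves open whether suitable catalysts could make it arbitrarily short.
Thresholds have been computed in particular models \cite{Schlogl1972,Nicolis1977}.
Structural criteria tell whether a CRN can be multistationary or unstable for some rate constants \cite{Craciun2005,Vassena2023}, but not at what driving.
The forces are also known to bound steady-state affinities and concentrations \cite{Liang2024}, which locates the steady states without settling their number or stability.

Global results are more recent.
Convergence of all trajectories in detailed-balanced and complex-balanced CRNs \cite{Horn1972} was established in 2026 \cite{Craciun2026,OpenAI2026,Lv2026}.
The work closest to the present one is by Yu \cite{Yu2022}, who showed, under a robust permanence hypothesis, that global convergence survives small perturbations of a complex-balanced CRN.
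The size of the allowed perturbation is not explicit, and it depends on the rate constants and on the conserved quantities.

Here I obtain thresholds around detailed balance that are explicit and depend on stoichiometry alone.
Four ingredients are needed to state them.

First, the CRN has $n$ internal species with concentrations $x_i>0$, and $m$ reversible reactions.
Reaction $\rho$ has nonnegative integer reactant and product vectors $\nu^+_\rho\neq\nu^-_\rho$, and $S_\rho=\nu^-_\rho-\nu^+_\rho$ is a column of the stoichiometric matrix $S$.
The rate equations are
\begin{equation}
\dot x=SJ,\qquad J_\rho=j^+_\rho-j^-_\rho,\qquad j^\pm_\rho=k^\pm_\rho\prod_i x_i^{\nu^\pm_{i\rho}},
\end{equation}
where the constants $k^\pm_\rho>0$ include the chemostatted concentrations.
The current $J_\rho$ has the sign of the affinity $A_\rho=\ln(j^+_\rho/j^-_\rho)$.
A trajectory stays in its class, the set of positive $x$ with $x-x(0)\in\im S$.

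Second, an elementary cycle is a nonzero vector $c\in\ker S$ of minimal support with coprime integer entries.
By local detailed balance, $F_c=\sum_\rho c_\rho A_\rho=\sum_\rho c_\rho\ln(k^+_\rho/k^-_\rho)$ is the chemical work, in units of $RT$, supplied by the chemostats in one turn of $c$.
I measure the driving by $F=\max_c|F_c|$, with $F=0$ if there is no cycle.
It does not depend on activation barriers, on the standard chemical potentials of the internal species, or on the class.
As in Ref.~\cite{Liang2024},
\begin{equation}\label{aff}
|A_\rho|\le F\quad\text{at every steady state.}
\end{equation}
Indeed, a steady current $J\in\ker S$ is a positive combination of elementary cycles whose nonzero entries have the signs of $J$ \cite{Rockafellar1969}.
If $J_\rho\ne0$, one of them has $|c_\rho|\geq1$, and all terms of its $F_c$ are nonnegative.

Third, stoichiometry enters through two numbers.
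Writing $\|\cdot\|$ for the maximum norm and the induced matrix norm, let
\begin{equation}
M=\max_\rho\sum_i(\nu^+_{i\rho}+\nu^-_{i\rho}),\qquad \chi=\max_{S'}\|(S'^{T})^{-1}\|,
\end{equation}
where $S'$ runs over the nonsingular square submatrices of $S$.
Bimolecular CRNs have $M\le4$.
By Hadamard's inequality, minors of order $l$ are integers of modulus at most $M^l$, so that $1\le M\chi\le nM^n$.

Fourth, I use two general results on weakly reversible mass-action systems with constant positive rates, which include all the CRNs above.
Every class contains a positive steady state \cite{Boros2019}.
Every positive trajectory exists for all $t\ge0$ and stays in a compact subset of the positive orthant \cite{OpenAI2026}.
The latter result, from a preprint, is used only in Theorem~\ref{global}.
Without it, that theorem still holds for all trajectories that stay in such a compact set, so it still excludes periodic and chaotic motion there.

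{\it Local instabilities} are the first to consider.
Allow Fickian diffusion with arbitrary coefficients $D_i>0$.
A mode of a homogeneous steady state $x$ is a nonzero solution $\delta x_i=x_ip_i\,e^{st+\mathrm{i}\mathbf q\cdot\mathbf r}$ of the linearized equations, with $\delta x\in\im S$ if $\mathbf q=0$.

\begin{theorem}\label{local}
(a) If $M\chi\tanh(F/2)<1$, each class contains exactly one steady state, and no mode has a real growth rate $s\ge0$.
(b) If $2^{n/2}M\chi\tanh(F/2)<1$, every mode has $\operatorname{Re}s<0$.
\end{theorem}

Part (a) excludes multistationarity and stationary Turing instabilities, and part (b) also excludes Hopf and wave instabilities.
Both rest on the following bound, whose real case is a classical property of weighted least squares \cite{Stewart1989,BenTal1990}.

\begin{lemma}\label{resp}
Let $\Lambda$ and $X$ be positive diagonal matrices, let $Z$ be diagonal, and let $p,e$ be complex vectors with
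\begin{equation}\label{lin}
(Z+S\Lambda S^T)p=S\Lambda e.
\end{equation}
(i) If $Z$ is positive, then $\|p\|\le\chi\|e\|$.
(ii) The same holds if $Z=0$ and $Xp\in\im S$.
(iii) If the diagonal entries of $Z$ are nonzero, with arguments all in $[0,\pi/2]$ or all in $[-\pi/2,0]$, then $\|p\|\le2^{n/2}\chi\|e\|$.
\end{lemma}

\pf
Let $B=(S,\mathbb I_n)$, $W=\operatorname{diag}(\Lambda,Z)$ and $\tilde e=(e,0)$, so that Eq.~(\ref{lin}) reads $BWB^Tp=BW\tilde e$.
Cramer's rule and the Cauchy--Binet formula give
\[
p\sum_\beta\omega_\beta=\sum_\beta\omega_\beta\,(B_\beta^T)^{-1}\tilde e_\beta,\qquad \omega_\beta=(\det B_\beta)^2\prod_{l\in\beta}W_{ll},
\]
where $\beta$ runs over the sets of $n$ independent columns of $B$.
The vector $(B_\beta^T)^{-1}\tilde e_\beta$ vanishes on the species whose unit columns belong to $\beta$.
On the other species it solves a nonsingular square subsystem of $S^Tp=e$, so its norm is at most $\chi\|e\|$.
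For positive weights this proves (i).

For (iii), write $e^{\mp \mathrm{i}\pi/4}BWB^T=H+\mathrm{i}H'$, with $H,H'$ real symmetric and $H\succeq2^{-1/2}B|W|B^T\succ0$.
Since $H^{-1/2}H'H^{-1/2}$ has real eigenvalues, $|\det(H+\mathrm{i}H')|\ge\det H$.
Hence $|\sum_\beta\omega_\beta|\ge2^{-n/2}\sum_\beta|\omega_\beta|$, as required.

For (ii), write $Xp=S\Lambda a$.
Then $(sX+S\Lambda S^T)p=S\Lambda(e+sa)$ for $s>0$.
Apply (i) and let $s\to0$.
\epf

\noindent{\it Proof of Theorem~\ref{local}.}
For any positive fluxes, put $\Lambda_{\rho\rho}=(j^+_\rho+j^-_\rho)/2$ and $\tau_\rho=(j^+_\rho-j^-_\rho)/(j^+_\rho+j^-_\rho)$. Then
\begin{equation}\label{split}
j^+_\rho\,\nu^+_\rho\cdot p-j^-_\rho\,\nu^-_\rho\cdot p=-\Lambda_{\rho\rho}(S_\rho\cdot p-e_\rho),\qquad e_\rho=\tau_\rho(\nu^+_\rho+\nu^-_\rho)\cdot p .
\end{equation}
At a steady state the left side is the linearized current, and Eq.~(\ref{aff}) gives $\|e\|\le M\tanh(F/2)\|p\|$.
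A mode therefore solves Eq.~(\ref{lin}) with $Z_{ii}=(s+|\mathbf q|^2D_i)x_i$.
Lemma~\ref{resp} forces $p=0$ for real $s\ge0$ in case (a), and for $\operatorname{Re}s\ge0$ in case (b).

Now let $x$ and $x'$ be steady states in the same class.
Join them by the path $x_ie^{tp_i}$, $0\le t\le1$, where $p_i=\ln(x_i'/x_i)$.
Then $x'-x=Xp\in\im S$, with $X_{ii}$ the average of $x_i$ along the path.
Likewise, $J_\rho(x')-J_\rho(x)$ equals the left side of Eq.~(\ref{split}) with path-averaged fluxes.
The affinities are affine in $t$, so they obey Eq.~(\ref{aff}) along the whole path, and again $|\tau_\rho|\le\tanh(F/2)$.
Lemma~\ref{resp}(ii) gives $p=0$.
\epf

{\it Exponentially weak forces} can produce multistationarity, and part (a) captures their size.
For $n\geq2$, consider this bimolecular variant of the Schl\"ogl model \cite{Schlogl1972}, with chemostatted species omitted:
\[
\emptyset\rightleftharpoons X_1,\qquad X_n\rightleftharpoons X_n+X_1,\qquad 2X_i\rightleftharpoons X_{i+1}\quad(1\le i<n).
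\]
Here $M=3$.
A nonsingular subsystem of $S^Tp=e$ is solved by iterating $p_{i+1}=2p_i+e_\rho$, forward or backward, from a vanishing component or from $p_1=e_\rho$.
This gives $\chi=2^n-1$.

At steady state the dimerizations are equilibrated, and $x=x_1$ solves $\kappa x^h(a-x)=x-b$, where $h=2^{n-1}$, $|\ln(a/b)|=F$, and $\kappa>0$ is a free kinetic parameter.
The solution is unique if $a\le b$.
If $a>b$, there are three solutions for some $\kappa$ exactly when $(x-b)/[x^h(a-x)]$ is not monotonic on $(b,a)$, that is, when
\[
h>\min_{b<x<a}\Big[\frac{x}{x-b}+\frac{x}{a-x}\Big]=\coth(F/4).
\]
For large $n$ the true threshold is thus $F\simeq8\cdot2^{-n}$, while Theorem~\ref{local}(a) gives $\frac23\cdot2^{-n}$.
Condition (a) is therefore optimal up to a constant factor.

{\it Global relaxation} is a stronger property, because a stable steady state may coexist with a distant limit cycle or chaotic attractor.
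The main result excludes this.

\begin{theorem}\label{global}
Let $K=4^{n+1}M$. If
\begin{equation}\label{thr}
F\le K^{-(2^n+3n)},
\end{equation}
then, for all rate constants, every positive trajectory converges to the unique steady state of its class.
\end{theorem}

Fix a trajectory and a steady state $x^*$ in its class, and put $u_i=\ln(x_i/x_i^*)$ and $\eta=K^{-3n}$.
The affinities are $A_\rho=A_\rho^*-S_\rho\cdot u$, with $|A^*_\rho|\le F$.
The usual potential $\sum_ix_i(u_i-1)$ has gradient $u$, and it can increase because of a fast reaction with $|S_\rho\cdot u|<F$.
I will replace it by a piecewise affine potential whose slope is exactly orthogonal to every such reaction.
This principle underlies the barriers of Refs.~\cite{Craciun2026,OpenAI2026}.
In particular, the use of affine functions whose slopes approximate the log-concentrations to a slope-dependent tolerance is due to Ref.~\cite{OpenAI2026}.
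Those barriers operate at large log-concentrations, on a scale that depends on the rates.
The potential below resolves a small scale that is the same for all rates and all $x^*$.

Let $N_k=K^{2^{n-k}}$ for $k=1,\dots,n$, so that $N_k=KN_{k+1}\cdots N_n$.
A label consists of an ordering of the species, integers $1\le q_k\le N_k$, and a slope $w\in\mathbb R^n$.
Subscripts $k$ and $l$ refer to positions in this ordering.
With $Q_k=q_1\cdots q_k$ and $y_k=x_k^*e^{w_k}$, a label must satisfy
\begin{equation}\label{label}
w_k\in(\eta/Q_k)\,\mathbb Z,\qquad y_l\le4y_k\quad\text{for all }k<l.
\end{equation}
Its tolerances are $r_k=\eta/(Q_kN_k)$ and $r=r_n=\eta/(KQ_n)$.
The choice of $N_k$ and Eq.~(\ref{thr}) ensure that
\begin{equation}\label{tol}
r_k\le r\le1/K,\qquad F\le\eta K^{-2^n}\le r,\qquad S_\rho\cdot w\in Kr\,\mathbb Z .
\end{equation}
The potential is
\begin{equation}
V(x)=\max_{\rm labels}\ell(x),\qquad \ell(x)=\sum_k\big[w_kx_k-(1-r_k^2)\,y_k\big].
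\end{equation}
Slopes lie in a discrete set, and $\ell\to-\infty$ as $\|w\|\to\infty$, uniformly on compact subsets of the positive orthant.
On such a set, $V$ is thus the maximum of finitely many affine functions.
A label that attains the maximum at $x$ is called optimal at $x$.

\begin{lemma}\label{approx}
Every label that is optimal at $x$ satisfies $\|u-w\|\le4^nr$.
\end{lemma}

\pf
Put $\delta_k=u_k-w_k$ and $\varphi(\delta)=\delta e^\delta-e^\delta+1$. Then
\begin{equation}\label{gain}
\ell(x)=\sum_ix_i(u_i-1)+\sum_ky_k\big[r_k^2-\varphi(\delta_k)\big],
\end{equation}
and the first sum does not depend on the label.
One has $\varphi(\delta)\ge\frac14\min(\delta^2,1)$ for all $\delta$, and $\varphi(\delta)\le\delta^2$ for $|\delta|\le1$.
For an optimal label let $b_k=\min(y_1,\dots,y_k)$, with $b_0=\infty$.
I claim, by induction on $k$, that
\begin{equation}\label{tail}
E_k:=\sum_{l\ge k}y_l\varphi(\delta_l)\le n4^kr^2b_k .
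\end{equation}
Note that $n4^nr^2\le1/64$.

Suppose first that $x_l\le2b_{k-1}$ for all $l\ge k$, as is always true for $k=1$.
Build a competing label by keeping the first $k-1$ entries and ordering the remaining species by decreasing concentration.
By Dirichlet's theorem, for every real $\alpha$ and integer $N\geq1$ there is an integer $1\le q\le N$ such that $q\alpha$ lies within $1/N$ of an integer.
Apply it for $l=k,\dots,n$ in turn, with $\alpha=Q'_{l-1}u_l/\eta$ and $N=N_l$, where primes denote the competitor and $Q_0'=1$.
This yields $q'_l$ and $w'_l\in(\eta/Q'_l)\mathbb Z$ with $|\delta'_l|\le r'_l\le1/16$.
Each new $y'_l$ is within a factor $\sqrt2$ of the concentration of its species, so Eq.~(\ref{label}) holds.
(For $k=1$ this also shows that labels exist.)

In the second sum of Eq.~(\ref{gain}), the two labels have the same terms for $l<k$, and the competitor has nonnegative terms for $l\ge k$.
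Optimality therefore gives $E_k\le\sum_{l\ge k}y_lr_l^2$.
This is at most $4nr^2b_k$, because $y_l\le4b_k$ for $l\ge k$.

Suppose instead that $x_l>2b_{k-1}$ for some $l\ge k$.
If $y_l<b_{k-1}$, then
\[
y_l\varphi(\delta_l)=x_l\ln(x_l/y_l)-x_l+y_l>(2\ln2-1)\,b_{k-1},
\]
which contradicts $E_{k-1}\le b_{k-1}/64$.
Hence $y_l\ge b_{k-1}$, and Eq.~(\ref{label}) gives $b_k\ge b_{k-1}/4$.
Equation~(\ref{tail}) now follows from $E_k\le E_{k-1}$.

Finally, $b_k\le y_k$ gives $\varphi(\delta_k)\le n4^nr^2<1/4$.
Thus $\delta_k^2\le4n4^nr^2\le16^nr^2$.
\epf

\noindent{\it Proof of Theorem~\ref{global}.}
Reactions with identical $\nu^\pm_\rho$ can be merged.
This preserves the dynamics, $M$, $\chi$ and the bound $|A_\rho^*|\le F$, so I may assume $m\le(M+1)^{2n}\le(2M)^{2n}$.

The first step confines the trajectory near $x^*$.
For an optimal label, Lemma~\ref{approx} gives $|S_\rho\cdot(u-w)|\le Kr/4$.
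With Eq.~(\ref{tol}),
\[
|A_\rho+S_\rho\cdot w|\le F+Kr/4\le Kr/2 .
\]
If $S_\rho\cdot w\neq0$, its modulus is at least $Kr$, so $A_\rho$ has the opposite sign and $|A_\rho|\ge Kr/2$.
Every term of $\dot\ell=\sum_\rho(S_\rho\cdot w)J_\rho$ is therefore nonpositive.
The right derivative of $V(x(t))$ is the largest $\dot\ell$ among optimal labels, so $V$ never increases.

Moreover, the trajectory stays in a compact set, on which $V$ is bounded and the fluxes $j_\rho^\pm$ are bounded away from zero.
As long as no optimal label has $S^Tw=0$, $V$ decreases at a rate bounded away from zero.
Hence a label with $S^Tw=0$ is optimal at some finite time, which I take as $t=0$.
Its $\ell$ is conserved, while $V\ge\ell$ cannot increase, so this label remains optimal forever.
It follows that $\|S^Tu\|\le Kr/4\le\eta/4$ for all $t\ge0$.
As in the proof of Theorem~\ref{local}, $x-x^*=Xu\in\im S$ for a positive diagonal $X$.
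Lemma~\ref{resp}(ii) with $e=S^Tu$ gives $\|u\|\le\chi\eta/4$.
The relative deviations $p_i=x_i/x_i^*-1$ thus satisfy $\|p\|\le\chi\eta\le1/M$ for all $t\geq0$.

The second step is a small-gain argument \cite{Zames1966}.
Evaluate $\Lambda$ and $\tau_\rho$ at $x^*$, and let $X=\operatorname{diag}(x^*)$ and $h^\pm_\rho=\prod_i(1+p_i)^{\nu^\pm_{i\rho}}-1$.
The rate equations are exactly
\begin{equation}\label{lure}
X\dot p+S\Lambda S^Tp=S\Lambda e,\qquad e_\rho=(h^+_\rho-\nu^+_\rho\cdot p)-(h^-_\rho-\nu^-_\rho\cdot p)+\tau_\rho(h^+_\rho+h^-_\rho).
\end{equation}
Expand the products, and use $e^z-1\le2z$ and $e^z-1-z\le z^2$ on $[0,1]$, together with $|\tau_\rho|\le F/2$. This gives
\[
\|e\|\le(M^2\|p\|+MF)\|p\|\le2M^2\chi\eta\,\|p\| .
\]
Write $p=p^0+p^1$, where $p^0$ solves Eq.~(\ref{lure}) with $e=0$ and $p^0(0)=p(0)$.
The matrix $X^{-1}S\Lambda S^T$ is self-adjoint for the scalar product defined by $X$, and it is positive definite on $X^{-1}\im S$, where both parts lie.
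So $p^0$ decays exponentially.

Switching $e$ off after a time $T$ leaves $p^1$ unchanged on $[0,T]$ and makes it decay afterwards.
The Fourier transforms of $p^1$ and $e$ then obey Eq.~(\ref{lin}) with $Z=\mathrm{i}\omega X$.
Let $\|\cdot\|_T$ be the Euclidean $L^2$ norm on $[0,T]$.
Lemma~\ref{resp}(iii) and Plancherel's theorem give
\[
\|p^1\|_T\le\sqrt n\,2^{n/2}\chi\,\|e\|_T\le2\sqrt{nm}\,2^{n/2}(M\chi)^2\eta\,\|p\|_T .
\]
The last prefactor is at most $2n^{5/2}2^{3n/2}M^{3n}K^{-3n}\le1/2$.
Hence $\|p\|_T\le2\|p^0\|_T$ for all $T$, and $p$ is square integrable.
Since $\dot p$ is bounded, $p\to0$.
The argument applies to every trajectory in the class, so $x^*$ is its only steady state.
\epf

{\it Doubly exponentially weak forces} can sustain oscillations, so the form of Eq.~(\ref{thr}) is not an artifact of the proof.

\begin{theorem}\label{osc}
For every sufficiently large integer $d$, there is a CRN with $n\le7d$, $M=2d+3$ and $F\le2^{-2^{d-1}}$ that has a positive trajectory which oscillates forever.
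This CRN also satisfies condition (b) of Theorem~\ref{local}.
\end{theorem}

A chain of dimerizations doubles a chemical potential difference at every link.
The construction lets $d+1$ species play all the roles in a chain of length $2^d$, one link at a time.
Chemical clocks select the link, and the chain powers the clocks by removing their waste.
Reusing species to reach doubly exponential numbers is an idea from the complexity theory of discrete reaction systems \cite{Lipton1976,Mayr1982}.
Here it must work with continuous concentrations and with reactions that can never be switched off completely.
\medskip

\pf
Apart from $n$, $M$, $S$ and $F$, symbols are local to this proof.
Each species has a concentration scale $\Gamma$, and lower-case letters denote concentrations divided by their scale.
In these variables, each reaction is given equal forward and backward rate constants.
The letter $C\geq1$ denotes constants independent of $d$ and of the parameters chosen below.
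Let $P=2^d$, and let $\varepsilon$ be a small number to be fixed later.
One species $W$ is the waste, and I first describe the dynamics while $w\le\varepsilon^2$.

(1) Clocks.
Take the Brusselator $\emptyset\to U$, $U\to V$, $2U+V\to3U$, $U\to\emptyset$ just beyond its supercritical Hopf bifurcation, where it has a hyperbolic attracting limit cycle \cite{Nicolis1977}.
Add $W$ to the products of each reaction and make it reversible.
This perturbs the vector field by $O(w)$.
For small $\varepsilon$, a thin tube around the cycle thus remains forward invariant, and trajectories keep circulating in it.
Let $\theta$ be a regular value of $u$ on the cycle, strictly between its extremes.

Use $d$ copies $j=0,\dots,d-1$ with time units $T_j$, and define the bit $\sigma_j=1$ if $u_j>\theta$ and $\sigma_j=0$ otherwise.
By transversality, successive switches of $\sigma_j$ are between $T_j/C$ and $CT_j$ apart, and $|u_j-\theta|\le\varepsilon$ only for a time at most $C\varepsilon T_j$ around each switch.

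Any interval of length $3CT_j$ contains a full phase with either value of $\sigma_j$.
If $T_j/T_{j-1}$ is large, at least half of that phase can be tiled by intervals of length $3CT_{j-1}$.
By induction, every value of $(\sigma_0,\dots,\sigma_j)$ occupies at least a fraction $\mu=(6C^2)^{-d}$ of any interval of length $3CT_j$.

(2) Gates.
To each clock attach species $G_j,H_j$ with a common scale, $g_j+h_j=1$, and reactions
\[
U_j+G_j+H_j\rightleftharpoons U_j+2G_j+W,\qquad G_j+H_j\rightleftharpoons2H_j+W,\qquad G_j\rightleftharpoons H_j .
\]
They do not change $u_j$. Their rate constants are chosen so that
\[
\dot g_j=\kappa\big[(u_j-\theta)g_jh_j+\varepsilon^2(h_j-g_j)+w(\theta h_j^2-u_jg_j^2)\big].
\]
If $u_j-\theta\ge\varepsilon$ and $h_j\ge(1+u_j)\varepsilon$, then $\dot h_j\le-\kappa\varepsilon^2h_j$.
If $u_j-\theta\le-\varepsilon$ and $g_j\ge(1+\theta)\varepsilon$, then $\dot g_j\le-\kappa\varepsilon^2g_j$.
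For $\kappa$ large enough, the average of $|g_j-\sigma_j|$ over any interval longer than $T_j$ is therefore at most $C\varepsilon$.

(3) Pump.
Introduce species $Z_0,\dots,Z_d$ with scales $\Gamma_0,\dots,\Gamma_d$.
Let $2^{v(N)}$ be the largest power of two dividing $N$.
For $N=0,\dots,P-1$, add the reaction
\[
R_N:\quad 2Z_{v(N)}\rightleftharpoons Z_{v(N+1)}
\]
with rate constant $\gamma^N$, where $\gamma=\mu^2/32$.
In $R_0$, the reactant is a chemostatted species held at $e^{-f}$, where $f=2^{-P}\ln8$.
Each $R_N$ has $d$ catalysts, namely $G_j$ if the $j$th binary digit of $N$ is $1$, and $H_j$ otherwise.

Let $a_N$ be the product of these catalyst concentrations.
Let $I_N(t)$ equal $1$ when the counter $\sum_j2^j\sigma_j$ equals $N$, and $0$ otherwise.
Then $\sum_Na_N=1$ and $\sum_N|a_N-I_N|\le2\sum_j|g_j-\sigma_j|$.

(4) Waste removal.
Let $\omega_l=2^{-1-2^l}$, and let $L$ be the least integer with $\omega_L\le\varepsilon^2$.
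Add species $W_1,\dots,W_L$ of unit scale, with $W_L=W$, and reactions $2W_{l-1}\rightleftharpoons W_l$, where $W_0=Z_d$.
Their rate constants are $\kappa_1=\varepsilon$ and $\kappa_{l+1}=\kappa_l\omega_l/8$.
As the last choice of the construction, shrink the scales and rate constants of the clocks and gates by a common factor.
This leaves their equations unchanged, and makes them release $W$ at a rate below $\kappa_L\omega_L/4$.

Since $\omega_{l-1}^2=\omega_l/2$, the conditions $w_l=\omega_l$, $w_{l-1}\le\omega_{l-1}$ and (for $l<L$) $w_{l+1}\le1$ imply $\dot w_l\le-\kappa_l\omega_l/4$.
Also, no dimerization can push a variable above $1$ while its partner is at most $1$.
Start with the clocks on their cycles, $g_j=1/2$, $z_j=1/8$ and $0<w_l<\omega_l$.
As long as $z_d\le\omega_0=1/4$, one then has $z_j\le1$ and $w_l\le\omega_l$.
In particular $w\le\varepsilon^2$, so (1) and (2) apply, and $|\Gamma_j\dot z_j|\le4$.
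It remains to show that $z_d$ never reaches $1/4$.

(5) The virtual chain.
For $1\le N\le P$, put $\Delta_N=|z_{v(N)}-\exp(-2^Nf)|$, and put $\Delta_0=0$.
Thus $\Delta_P=|z_d-1/8|$.
With $j=v(N)$, call $N$ active when the counter lies between $N-2^j$ and $N+2^j-1$.
This condition involves only the bits above $j$, and $P$ is always active.
In this range of the counter, the only selected reactions that change $Z_j$ are $R_{N-1}$ and $R_N$.
Each target $\exp(-2^Nf)$ is the square of the previous one, and the term $-z_j^2$ in $R_N$ is restoring.
Hence, for almost all times at which $N$ is active,
\begin{equation}\label{err}
\Gamma_j\dot\Delta_N\le\gamma^{N-1}\big[I_{N-1}(2\Delta_{N-1}-\Delta_N)+2\gamma I_N\Delta_{N+1}\big]+4\sum_i|g_i-\sigma_i|+2\varepsilon ,
\end{equation}
where the term with $I_N$ is absent for $N=P$.

Choose $T_0,\Gamma_0,T_1,\Gamma_1,\dots,T_{d-1},\Gamma_{d-1},\Theta,\Gamma_d$ to be successive powers of a large number $B$.
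Fix a time window of length $\Theta$, and let $D_N$ be the integral of $\Delta_N$ over the active times in the window, divided by $\Theta$. Put $D_0=0$.
Integrate Eq.~(\ref{err}) in the same way.

For $N<P$, the active times form $O(1+\Theta/T_{j+1})$ intervals, with $T_d:=\Theta$.
The left side therefore contributes $O(1/B)$.
On the right side, $N-1$ is active when $I_{N-1}=1$, and $N+1$ is active when $I_N=1$.
So $I_{N-1}\Delta_{N-1}$ and $I_N\Delta_{N+1}$ contribute at most $D_{N-1}$ and $D_{N+1}$.
Finally, tile the active times by intervals of length $3CT_j$, or $3CT_{d-1}$ if $j=d$, up to a fraction $O(1/B)$ of the window.
On each tile $\Delta_N$ varies by $O(1/B)$, and by (1) $I_{N-1}=1$ for at least a fraction $\mu$ of the time.
So $I_{N-1}\Delta_N$ contributes at least $\mu D_N-O(1/B)$.

Once $\varepsilon$ is fixed, take $B$ large enough to absorb these errors. With $\beta=Cd\varepsilon\gamma^{-P}$, this gives
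\begin{align}
\mu D_N&\le2D_{N-1}+2\gamma D_{N+1}+\beta\qquad(1\le N<P),\label{rec}\\
\Gamma_d\,[\Delta_P]/\Theta&\le\gamma^{P-1}(2D_{P-1}-\mu D_P+\beta),\label{top}
\end{align}
where $[\Delta_P]$ is the change of $\Delta_P$ over the window.
Since $\gamma=\mu^2/32$, induction on $N$ in Eq.~(\ref{rec}) yields
\[
D_N\le(\mu/8)D_{N+1}+(8/\mu)^N\beta\qquad(0\le N<P).
\]
Now fix $\varepsilon$ by $(8/\mu)^P\beta=\mu/200$.
The bracket on the right of Eq.~(\ref{top}) is then at most $\mu(1/200-3D_P/4)$, which is negative if $D_P\ge1/32$.

Within one window, $\Delta_P$ changes by at most $4/B<1/32$.
It therefore decreases over any window that it enters with a value between $1/16$ and $3/32$.
As it starts from zero, it is at most $3/32$ at the end of every window and below $1/8$ at all times.
Thus $z_d<1/4$ forever, and the clocks never stop.

(6) Size and force.
One has $\ln(1/\varepsilon)=O(d2^d)$, so $L\le d+O(\ln d)$ and $n=5d+1+L\le7d$ for large $d$.
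The pump reactions set $M=2d+3$.
For every reaction, $\ln(k^+_\rho/k^-_\rho)=S_\rho\cdot\ln\Gamma$, except for an extra term $-2f$ in $R_0$.
By Cramer's rule, the entries of an elementary cycle are bounded by minors of $S$.
Hence $F\le2fM^n\le5(2d+3)^{7d}\,2^{-2^d}$.
For large $d$ this is below $2^{-2^{d-1}}$, and $M\chi\le nM^n$ then shows that condition (b) holds.
\epf

Complex dynamics thus has a minimal thermodynamic cost that no tuning of kinetics can remove, and there are two distinct scales for it.
Among CRNs with at most $n$ species and $M\le n$, destabilizing a steady state takes a force of at least $\exp[-O(n\ln n)]$.
By Theorems~\ref{global} and~\ref{osc}, the infimum of the forces that can prevent relaxation in the same family is $\exp[-\exp\Theta(n)]$.
Linear stability analysis can therefore miss the onset of sustained dynamics by a very wide margin.
The numerical value of the global threshold is extremely small, and I have not tried to optimize it for particular networks.
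It remains open whether the doubly exponential law is already attained by bimolecular CRNs, and whether Theorem~\ref{global} extends to reaction--diffusion systems and non-ideal solutions.

\end{document}
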